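\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ch}{\mathfrak{N}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{\bf From Dade's Invariant Projective Conjecture\\ to the Character Triple Conjecture}
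\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, outside one explicit family of linear groups, the cohomological and block theoretic conditions in Sp\"ath's Character Triple Conjecture follow from equivariance alone. More precisely, Dade's Invariant Projective Conjecture, assumed for all finite groups, implies the Character Triple Conjecture for every finite group that involves no $\mathrm{PSL}_n(q)$ with $q$ a square and $\gcd(n,q-1)$ divisible by two distinct odd primes.
\end{abstract}

\tableofcontents

\section{Introduction}

Dade's Conjecture \cite{Dad92} expresses the number of characters of a given defect in a $p$-block as an alternating sum over the stabilisers of chains of $p$-subgroups. In order to reduce it to simple groups, Dade strengthened it in stages \cite{Dad94}, \cite{Dad97}. The projective form fixes a central character, the invariant form records stabilisers under automorphisms, and the extended and inductive forms record the cohomological data of Clifford theory as well. Sp\"ath's Character Triple Conjecture \cite{Spa17} belongs at the top of this hierarchy. It asks for an equivariant bijection under which corresponding characters have the same Clifford theory, compatibly with block induction, in every overgroup. Rossi proved in \cite{Ros24} that this statement holds for all finite groups once it holds for the quasi-simple ones.

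It is natural to ask how much of this additional structure is really independent of the counting statements lower in the hierarchy. Our main result shows that almost none of it is. We call a simple group \emph{critical} if it is isomorphic to $\mathrm{PSL}_n(q)$, where $q$ is a square and $\gcd(n,q-1)$ has at least two distinct odd prime divisors. In particular, this forces $n\geq 15$.

\begin{theoA}\label{thm:A}
Let $p$ be a prime and assume that Dade's Invariant Projective Conjecture holds at $p$ for all finite groups. Then the Character Triple Conjecture holds at $p$ for every covering group of a non-abelian simple group that is not critical. Consequently, it holds at $p$ for every finite group that involves no critical group.
\end{theoA}

The Character Triple Conjecture clearly implies the Invariant Projective Conjecture. By Theorem \ref{thm:A} and Rossi's theorem, the former is therefore equivalent to the latter together with its own special case for the covering groups of critical groups. The classification of finite simple groups enters only through the structure of outer automorphism groups. The following statement does not depend on it.

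\begin{theoA}\label{thm:B}
Assume that Dade's Invariant Projective Conjecture holds at $p$ for all finite groups. Let $G\unlhd A$ be finite groups and suppose that $E=A/G\bC_A(G)$ has a normal subgroup $D$ satisfying one of the following conditions:
\begin{enumerate}
\item[\rm(I)] $D$ is abelian and all Sylow subgroups of $E/D$ are cyclic;
\item[\rm(II)] $D$ is cyclic, $E/D$ is abelian, and $E$ induces a cyclic group of automorphisms on the Frattini quotient $D/\Phi(D)$.
\end{enumerate}
Then the Character Triple Conjecture holds at $p$ for $G\unlhd A$.
\end{theoA}

These theorems are implications between conjectures. We do not prove the Invariant Projective Conjecture, and so we do not prove the Character Triple Conjecture itself. Nor does our argument cover all the critical groups.

The closest earlier result is Dade's observation that the invariant projective form suffices for simple groups with cyclic outer automorphism group \cite{Dad97}. In that case all Clifford cohomology classes vanish. In Theorem \ref{thm:B} they need not vanish, and we recover them by applying the Invariant Projective Conjecture to other groups. A character restricts irreducibly to a normal subgroup with abelian quotient exactly when no non-trivial linear character of the quotient fixes it. After adjoining a cyclic direct factor, multiplication by these linear characters is induced by group automorphisms. Extendibility can thus be detected by counting fixed points. Equivariance under linear characters also appears in Sp\"ath's criterion for the inductive McKay condition \cite{Spa12}, where it is accompanied by separate hypotheses on stabilisers and extendibility. No such hypotheses are needed here. Our treatment of blocks uses the graded algebras of Dade \cite{Dad73} (see also \cite{KS15}), and our cancellation of chains follows the strategy of Robinson \cite{Rob02} and Rossi \cite[Section 5]{Ros24}.

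One reason to look for results of this kind is that a counting statement may admit a proof that constructs no bijection. An example is the recently announced proof of the numerical blockwise Alperin Weight Conjecture \cite{Ope26}. By Theorem \ref{thm:A}, any proof of the Invariant Projective Conjecture would already give the required isomorphisms of character triples outside the critical family.

The paper is organised as follows. Section \ref{sec:conj} states the two conjectures in a setting where the chains are confined to a normal subgroup. In Section \ref{sec:cancel} we extend the Invariant Projective Conjecture to that setting. Section \ref{sec:blocks} studies block isomorphisms between extendible characters, and Section \ref{sec:linear} realises the action of linear characters by automorphisms. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:proof}.

\section{The conjectures}\label{sec:conj}

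\subsection{Notation}

All groups are finite and the prime $p$ is fixed. We use a sufficiently large $p$-modular system with valuation ring $\mathcal O$ and algebraically closed residue field $k$, and we follow \cite{Isa76} and \cite{Nav98}. For $\vartheta\in\irr(L)$, we write $\bl(\vartheta)$ for its block and define its defect by $p^{d(\vartheta)}=(|L|/\vartheta(1))_p$.

If $Z$ is a normal $p$-subgroup of $N$, then $\Ch(N,Z)$ is the set of chains $\sigma=\{Z=Q_0<\dots<Q_n\}$ of $p$-subgroups of $N$ in which every term is normal in $Q(\sigma):=Q_n$. We put $|\sigma|:=n$, and subscripts denote stabilisers. If $N\leq G$, then $b^G$ is defined for every block $b$ of $G_\sigma$ by \cite[Lemma 3.2]{KR89}.

We denote by $\sim_G$ the $G$-block isomorphism of character triples \cite[Definition 3.6]{Spa17}. Let $G\unlhd A$ and let $(H_i,M_i,\vartheta_i)$, for $i=1,2$, be character triples with $A=GH_i$ and $M_i=G\cap H_i$. The relation requires that $H_i$ contain the centraliser in $A$ of a defect group of $\bl(\vartheta_i)$. It also requires projective representations associated with the two triples that have the same factor set on $A/G$ and the same scalars on $\bC_A(G)$. For $G\leq J\leq A$, these determine bijections
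\begin{equation}\label{eq:bij}
\irr(J\cap H_1\mid\vartheta_1)\to\irr(J\cap H_2\mid\vartheta_2),
\end{equation}
and the last requirement is that they preserve the induced block of $J$. We use the following results of Sp\"ath.

\begin{prop}\label{prop:facts}
In the above situation the following hold.
\begin{enumerate}
\item The bijections \eqref{eq:bij} commute with restriction and conjugation. They preserve the ratio $\psi(1)/\vartheta_i(1)$ and the constituents of the restriction to $\bC_J(G)$.
\item The relation $\sim_G$ is an equivalence relation. It is unaffected by conjugating one triple by an element of $G$, and it is inherited by the triples $(J\cap H_i,M_i,\vartheta_i)$.
\item Let $W\leq\bZ(G)$ be normal in $A$ and contained in the kernels of $\vartheta_1$ and $\vartheta_2$. If the quotient triples are $G/W$-block isomorphic, then the given triples are $G$-block isomorphic.
\item Let $G\unlhd A'$, where $A$ and $A'$ have the same image in $\mathrm{Aut}(G)$, and let $H_i'$ be the preimage in $A'$ of the image of $H_i$. If the triples $(H_i,M_i,\vartheta_i)$ are $G$-block isomorphic, then so are the triples $(H_i',M_i,\vartheta_i)$.
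\end{enumerate}
\end{prop}

\begin{proof}
See \cite[Section 3]{Spa17} for (i) and (ii), \cite[Corollary 4.4]{Spa17} for (iii), and \cite[Theorem 5.3]{Spa17} for (iv).
\end{proof}

\subsection{A common setting}

\begin{defin}
A \emph{frame} is a tuple $\F=(A,G,N,Z,\zeta,B)$ such that:
\begin{enumerate}
\item $Z\leq N\leq G$ are normal subgroups of $A$, and $Z$ is a $p$-subgroup of $\bZ(G)$;
\item $\zeta\in\irr(Z)$ and $B$ is a block of $G$, and both are $A$-invariant;
\item $Z<P\cap N$ for a defect group $P$ of $B$.
\end{enumerate}
\end{defin}

By \cite[Theorem 9.26]{Nav98}, condition (iii) says that the blocks of $N$ covered by $B$ have defect groups strictly containing $Z$. We put $E(\F):=A/G\bC_A(G)$.

Let $X=X(\F)$ be the set of $G$-orbits of pairs $(\sigma,\vartheta)$, where $\sigma\in\Ch(N,Z)$ and $\vartheta\in\irr(G_\sigma\mid\zeta)$ satisfies $\bl(\vartheta)^G=B$. We usually denote an orbit by one of its members. The group $A$ acts on $X$ and preserves the subsets $X_+$ and $X_-$ on which $|\sigma|$ is even and odd respectively. For $Y\subseteq X$ define
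\[
[Y]:=\sum_{(\sigma,\vartheta)\in Y}(-1)^{|\sigma|}\,t^{d(\vartheta)}\in\mathbb Z[t].
\]
The orbit of $(\sigma,\vartheta)$ lies in the fixed set $X^A$ if and only if $A=GA_\sigma$ and $\vartheta$ is $A_\sigma$-invariant. We write $I(\F):=[X^A]$.

\begin{conj}[Invariant Projective Conjecture]\label{conj:IP}
For every frame $\F$ with $N=G$ we have $I(\F)=0$.
\end{conj}

This is the identity in Dade's conjecture \cite[Section 4]{Dad97} that corresponds to the full inertia quotient $A/G$. Dade's formulation assumes in effect that $\zeta$ is faithful and that $Z=\bO_p(G)$. This makes no difference, since we can factor out the kernel of $\zeta$, and the identity is trivial when $Z<\bO_p(G)$.

\begin{conj}[Character Triple Conjecture]\label{conj:CTC}
For every frame $\F$ with $N=G$ there is an $A$-equivariant and defect preserving bijection $\Omega:X_+\to X_-$ such that
\[
(A_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_G(A_{\rho,\chi},G_\rho,\chi)
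\]
whenever $\Omega$ maps the orbit of $(\sigma,\vartheta)$ to that of $(\rho,\chi)$.
\end{conj}

This is equivalent to \cite[Conjecture 6.3]{Spa17}. Indeed, normal chains suffice by \cite[Proposition 6.10]{Spa17}, block isomorphisms preserve $\zeta$, and $A_{\sigma,\vartheta}$ always stabilises $Z$, $\zeta$ and $B$.

Given a frame and elements $x=(\sigma,\vartheta)$ and $y=(\rho,\chi)$ of $X^A$, we write $x\equiv_Ay$ if $(A_\sigma,G_\sigma,\vartheta)\sim_G(A_\rho,G_\rho,\chi)$. We call the frame \emph{balanced} if $[Y]=0$ for every equivalence class $Y$ of $\equiv_A$.

\begin{lem}\label{lem:balanced}
Let $\F=(A,G,N,Z,\zeta,B)$ be a frame. If $(A_1,G,N,Z,\zeta,B)$ is balanced for every $G\leq A_1\leq A$, then there is a bijection $\Omega$ for $\F$ with the properties in Conjecture \ref{conj:CTC}.
\end{lem}

\begin{proof}
For $x,y\in X$, write $x\approx y$ if $A_x=A_y$ and $x\equiv_{A_x}y$. By Proposition \ref{prop:facts}(ii), each class of $\equiv_{A_1}$ is a union of classes of $\approx$. At most one of these consists of points with stabiliser exactly $A_1$, and the others have larger stabilisers. Downward induction on the stabiliser gives $[Y]=0$ for every class $Y$ of $\approx$.

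Hence $Y\cap X_+$ and $Y\cap X_-$ have equally many points of each defect. If $x\in Y$, then the setwise stabiliser $A_Y$ normalises $A_x$, and $A_Y/A_x$ acts freely on $Y$. So there is an $A_Y$-equivariant and defect preserving bijection $Y\cap X_+\to Y\cap X_-$. Choose one such bijection for each $A$-orbit of classes and transport it by $A$.
\end{proof}

\section{A cancellation theorem for invariant characters}\label{sec:cancel}

The aim of this section is to remove the assumption $N=G$ from Conjecture \ref{conj:IP}.

\begin{theo}\label{thm:cancel}
If Conjecture \ref{conj:IP} holds at $p$ for all finite groups, then $I(\F)=0$ for every frame $\F$.
\end{theo}

\subsection{Product chains}

Let $\F=(A,G,N,Z,\zeta,B)$ be a frame and consider the element
\[
\St_A(N):=\sum_{\sigma\in\Ch(N,Z)/A}(-1)^{|\sigma|}\,A/A_\sigma
\]
of the Burnside ring of $A$. It vanishes if $Z<\bO_p(N)$, by the usual contraction of chains (see \cite{KR89}). In that case there is an $A$-equivariant bijection between the even and the odd chains. Corresponding chains have equal stabilisers, so $\F$ is balanced and $I(\F)=0$.

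\begin{lem}\label{lem:defect}
Let $\tau\in\Ch(G,Z)$ and let $c$ be an $A_\tau$-invariant block of $G_\tau$ with $c^G=B$. Then $(A_\tau,G_\tau,N_\tau,Z,\zeta,c)$ is a frame.
\end{lem}

\begin{proof}
Only the condition on defect groups needs proof, and it does not involve $A$. Taking one normaliser at a time, we may assume that $\tau=\{Z<Q\}$. Let $e$ be a block of $\bC_G(Q)$ covered by $c$. Then $(Q,e)$ is contained in a maximal $B$-Brauer pair $(P,e_P)$. Hence $e$ is $\bN_P(Q)$-stable and $\Br_{\bN_P(Q)}(e)\neq0$, so that $\bN_P(Q)$ lies in a defect group of $c$. The group $Q$ fixes a non-trivial element of $(P\cap N)/Z$, and any preimage of this element normalises $Q$. Thus $Z<\bN_P(Q)\cap N$.
\end{proof}

\begin{lem}\label{lem:product}
Let $N\leq M\leq G$ with $M\unlhd A$. Then
\[
I(A,G,M,Z,\zeta,B)=\sum_{\tau}(-1)^{|\tau|}\sum_c I(A_\tau,G_\tau,N_\tau,Z,\zeta,c).
\]
Here $\tau$ runs over the $A$-orbits of chains in $\Ch(M,Z)$ with $Q(\tau)\cap N=Z$ and $A=GA_\tau$, and $c$ runs over the $A_\tau$-invariant blocks of $G_\tau$ with $c^G=B$.
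\end{lem}

\begin{proof}
By Dade's theory of product chains \cite[Sections 3 and 4]{Dad94}, in the form of \cite[Lemmas 4.4 and 4.5]{Ros24}, we have
\[
\St_A(M)=\sum_\tau(-1)^{|\tau|}\,\mathrm{Ind}_{A_\tau}^A\St_{A_\tau}(N_\tau),
\]
where $\tau$ runs over the $A$-orbits of chains in $\Ch(M,Z)$ with $Q(\tau)\cap N=Z$. For $Z\leq L\leq A$, put $f(A/L):=0$ if $GL\neq A$. Otherwise let $f(A/L)$ be the sum of $t^{d(\vartheta)}$ over the $L$-invariant characters $\vartheta\in\irr(G\cap L\mid\zeta)$ for which $\bl(\vartheta)^G$ is defined and equals $B$. Extend $f$ additively and apply it to both sides. The result follows from the transitivity of block induction.
\end{proof}

\subsection{Nilpotent blocks}

\begin{lem}\label{lem:nilpotent}
If the blocks of $N$ covered by $B$ are nilpotent, then $I(\F)=0$.
\end{lem}

\begin{proof}
Let $X_0$ be the set of $N$-orbits of pairs $(\sigma,\varphi)$, where $\sigma\in\Ch(N,Z)$, $\varphi\in\irr(N_\sigma\mid\zeta)$, and $B$ covers $\bl(\varphi)^N$. The Character Triple Conjecture holds for nilpotent blocks with defect groups strictly containing $Z$, by \cite[Proposition 3.5]{Ros24}. So there is an $A$-equivariant and defect preserving bijection between the even and odd parts of $X_0$ that induces $N$-block isomorphisms.

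Each element of $X$ lies over a unique $G$-orbit in $X_0$ (see \cite[Theorem B]{KS15}). Let $z=(\sigma,\varphi)\in X_0$. If $A\neq GA_z$, then no element of $X^A$ lies over the $G$-orbit of $z$. If $A=GA_z$, then the Clifford correspondence identifies these elements with the $A_{\sigma,\varphi}$-invariant characters $\eta\in\irr(G_{\sigma,\varphi}\mid\varphi)$ such that $\bl(\eta)^G=B$. This identification preserves defects.

Let $z'=(\rho,\varphi')$ be the partner of $z$, and apply \eqref{eq:bij} with $J=G_z=G_{z'}$. By Proposition \ref{prop:facts}(i), the resulting bijection preserves invariance under $A_z$, and it preserves defects because $d(\varphi)=d(\varphi')$. It also preserves $\bl(\eta)^J$, and hence $\bl(\eta)^G$. Therefore the contributions of the $G$-orbits of $z$ and $z'$ to $I(\F)$ cancel.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cancel}}

\begin{proof}
We argue by induction on $|G:Z|$. Put $U:=\bO_p(G)$.

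Suppose first that $U=Z$, and apply Lemma \ref{lem:product} with $M=G$. The left hand side vanishes by Conjecture \ref{conj:IP}. If $\tau\neq\{Z\}$, then $G_\tau<G$, and the terms belonging to $\tau$ vanish by Lemma \ref{lem:defect} and induction. The remaining term is $I(\F)$.

Now let $U>Z$. We may assume that $\bO_p(N)=Z$, so that $[U,N]\leq U\cap N=Z$. Put $K:=\bC_N(U)\unlhd A$. Then $N/K$ embeds in $\mathrm{Hom}(U,Z)$ and is a $p$-group. If the blocks of $K$ covered by $B$ have defect group $Z$, then they are nilpotent. In that case the blocks of $N$ covered by $B$ are nilpotent by \cite[Theorem 2]{Cab87}, and Lemma \ref{lem:nilpotent} applies. Otherwise $\F_K:=(A,G,K,Z,\zeta,B)$ is a frame, and we apply Lemma \ref{lem:product} to $\F_K$ with $M=N$. Since $\bO_p(N)=Z$, all terms with $\tau\neq\{Z\}$ again vanish by induction. Thus $I(\F)=I(\F_K)$, and we may assume that $N$ centralises $U$.

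Every element of $X^A$ lies over an $A$-stable $G$-orbit in $\irr(U\mid\zeta)$. Fix a character $\varphi$ in such an orbit, so that $A=GA_\varphi$ and $NU\leq G_\varphi$. By the Clifford correspondence, the elements of $X$ lying over this orbit correspond to the $G_\varphi$-orbits of pairs $(\sigma,\eta)$ with $\eta\in\irr(G_{\varphi,\sigma}\mid\varphi)$ and $\bl(\eta)^G=B$. This correspondence is $A_\varphi$-equivariant and preserves defects. Multiplication by $U$ identifies $\Ch(N,Z)$ with $\Ch(NU,U)$.

We apply Dade's correspondence to $(A_\varphi,U,\varphi)$, as stated in \cite[Proposition 4.12 and Lemmas 4.13--4.15]{Ros24}. It provides a central extension $\wt A$ of $A_\varphi/U$ by a $p$-group $\wt U$, and a character $\wt\varphi\in\irr(\wt U)$. For $U\leq L\leq A_\varphi$, with $\wt L$ the preimage of $L/U$, it gives bijections
\[
\irr(L\mid\varphi)\to\irr(\wt L\mid\wt\varphi).
\]
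These are equivariant, commute with restriction, divide degrees by $\varphi(1)$, and shift defects by a constant. Each block of $L$ corresponds to a set of blocks of $\wt L$, compatibly with block induction. Write $\wt G$ and $\wt N$ for the preimages of $G_\varphi/U$ and $NU/U$. Up to a power of $t$, the contribution of the orbit of $\varphi$ to $I(\F)$ is then
\[
\sum_{\wt c}I(\wt A,\wt G,\wt N,\wt U,\wt\varphi,\wt c),
\]
where $\wt c$ runs over the $\wt A$-invariant blocks of $\wt G$ that correspond to a block $c$ of $G_\varphi$ with $c^G=B$. Since $|\wt G:\wt U|<|G:Z|$, it remains only to check that these tuples are frames.

Choose $\wt\eta\in\irr(\wt c\mid\wt\varphi)$ and $\wt\theta\in\irr(\wt N)$ below it. The corresponding character $\eta$ of $G_\varphi$ lies over a character $\theta\cdot\varphi$ of the central product $NU$, where $\theta\in\irr(N)$ and $\theta(1)=\wt\theta(1)$. As $\eta^G\in\irr(B)$, the block $B$ covers $\bl(\theta)$. If $\bl(\wt\theta)$ had defect group $\wt U$, then $\theta(1)_p=|\wt N:\wt U|_p=|N:Z|_p$ by \cite[Theorem 9.12]{Nav98}. Then $\bl(\theta)$ would have defect group $Z$ by \cite[Lemma 2.4]{Ros24}, which is impossible because $\F$ is a frame.
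\end{proof}

\section{Block isomorphisms of extendible characters}\label{sec:blocks}

Throughout this section $(A,G,N,Z,\zeta,B)$ is a frame. We call an element $(\sigma,\vartheta)$ of $X^A$ \emph{extendible} if $\vartheta$ extends to $A_\sigma$. Let $\wh\vartheta$ be such an extension, and let $\mathcal A:=(kA)^G$ be the centraliser of $G$ in $kA$.

By Schur's lemma, $(\mathcal OA_\sigma)^{G_\sigma}$ acts by scalars on a lattice affording $\wh\vartheta$. Reduction gives an algebra homomorphism $(kA_\sigma)^{G_\sigma}\to k$. Composing it with the Brauer homomorphism $\Br_{Q(\sigma)}:\mathcal A\to(kA_\sigma)^{G_\sigma}$, we obtain an algebra homomorphism
\[
\lambda_{\wh\vartheta}:\mathcal A\to k.
\]
It is invariant under $G$ and under $A_\sigma$, and hence under $A$. Let $G\leq J\leq A$. Since $Q(\sigma)\unlhd J_\sigma$, the class sums of $J_\sigma$ that do not centralise $Q(\sigma)$ are nilpotent in $kJ_\sigma$. Therefore the restriction of $\lambda_{\wh\vartheta}$ to $\bZ(kJ)$ is the central character of the block $\bl(\wh\vartheta_{J_\sigma})^J$.

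The next lemma is a version of the criteria of Navarro--Sp\"ath \cite{NS14} and Sp\"ath \cite{Spa17}.

\begin{lem}\label{lem:criterion}
Let $x=(\sigma,\vartheta)$ and $y=(\rho,\chi)$ lie in $X^A$, and let $\wh\vartheta$ be an extension of $\vartheta$ to $A_\sigma$. Then $x\equiv_Ay$ if and only if $\chi$ has an extension $\wh\chi$ to $A_\rho$ such that $\wh\vartheta$ and $\wh\chi$ lie over the same linear character of $\bC_A(G)$ and $\lambda_{\wh\vartheta}=\lambda_{\wh\chi}$.
\end{lem}

\begin{proof}
For $a\in A$, let $c_a$ be the sum of the $G$-conjugates of $a$. These elements span $\mathcal A$, and $c_a$ is central in $k\langle G,a\rangle$.

If $x\equiv_Ay$, let $\wh\chi$ be the image of $\wh\vartheta$ under \eqref{eq:bij}. By Proposition \ref{prop:facts}(i), it extends $\chi$ and lies over the required character of $\bC_A(G)$. Moreover $\lambda_{\wh\vartheta}$ and $\lambda_{\wh\chi}$ agree on $\bZ(kJ)$ for every $G\leq J\leq A$, and so on every $c_a$.

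Conversely, suppose that $\wh\chi$ is given, and take representations affording $\wh\vartheta$ and $\wh\chi$ as the projective representations. The defect groups of $\bl(\vartheta)$ contain $Q(\sigma)$, so their centralisers in $A$ lie in $A_\sigma$. The same holds for $\chi$ and $\rho$. The bijection \eqref{eq:bij} sends $\wh\vartheta_{J_\sigma}\eta$ to $\wh\chi_{J_\rho}\eta$, for $\eta\in\irr(J/G)$. Let $a\in J$, let $\mathcal K$ be the class of $aG$ in $J/G$, and put $m:=|\bC_{J/G}(aG):G\bC_J(a)/G|$. The class sum of $a$ in $J$ is a sum of $m|\mathcal K|$ conjugates of $c_a$, and the conjugating elements can be taken in $J_\sigma$. Truncating to $J_\sigma$ and taking traces, we see that the central character of $\bl(\wh\vartheta_{J_\sigma}\eta)^J$ takes on this class sum the value
\[
m\cdot\lambda_{\wh\vartheta}(c_a)\cdot\left(\frac{|\mathcal K|\,\eta(aG)}{\eta(1)}\right)^*,
\]
where $*$ denotes reduction to $k$. The same formula holds for $\wh\chi$, so the induced blocks coincide.
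\end{proof}

Lemma \ref{lem:criterion} involves the blocks of all intermediate subgroups. In the situation of Theorem \ref{thm:B}, it is enough to control a single one.

\begin{prop}\label{prop:twist}
Assume that $\bC_A(G)\leq\bZ(A)$ and put $M:=G\bC_A(G)$. Let $M\leq H\unlhd A$ with $H/M$ abelian, and suppose that $A/H$ is abelian or has cyclic Sylow subgroups. Let $\wh\vartheta$ and $\wh\chi$ be extensions belonging to two extendible elements $(\sigma,\vartheta)$ and $(\rho,\chi)$ of $X^A$. If
\[
\bl(\wh\vartheta_{H_\sigma})^H=\bl(\wh\chi_{H_\rho})^H,
\]
then $\lambda_{\wh\vartheta}=\lambda_{\wh\chi\eta}$ for some linear character $\eta$ of $A/H$.
\end{prop}

\begin{proof}
Write $\lambda:=\lambda_{\wh\vartheta}$ and $\lambda':=\lambda_{\wh\chi}$. By hypothesis they agree on $\bZ(kH)$. Let $M\leq J\leq H$, so that $J\unlhd H$, and let $e$ be the block idempotent of $kJ$ with $\lambda(e)=1$. Since $\lambda$ is $H$-invariant, so is $e$. Thus $e\in\bZ(kH)$ and $\lambda'(e)=1$. It follows that
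\begin{equation}\label{eq:agree}
\lambda\text{ and }\lambda'\text{ agree on }\bZ(kJ)\text{ whenever }M\leq J\leq H.
\end{equation}

The algebra $\mathcal A$ is graded by $E:=A/M$, and its identity component is $\bZ(kM)$. Put $n:=|E|$. If $c$ is homogeneous, then $\lambda(c)^n=\lambda'(c)^n$ by \eqref{eq:agree}. In particular, $\lambda(c)\neq0$ if and only if $\lambda'(c)\neq0$. The degrees of the homogeneous elements with this property form a normal subgroup $R$ of $E$. If $c$ and $c'$ are two such elements of the same degree $r$, then $c^{n-1}c'\in\bZ(kM)$, and hence $\lambda(c)/\lambda'(c)=\lambda(c')/\lambda'(c')$. Denoting this ratio by $\mu(r)$, we obtain an $E$-invariant homomorphism $\mu:R\to k^\times$.

Put $D:=H/M$. Let $r\in R\cap D$ and let $J$ be the preimage of $\langle r\rangle$ in $A$. If $a$ lies in the coset $r$, then $c_a$ commutes with $G$, with $\bC_A(G)$ and with $a$. So $c_a\in\bZ(kJ)$, and \eqref{eq:agree} gives $\mu(r)=1$. Therefore $\mu$ lifts to an invariant ordinary linear character of the normal subgroup $RD/D$ of $E/D$. This character extends to a linear character $\eta$ of $E/D=A/H$. That is clear if $A/H$ is abelian, and it follows from \cite[Corollaries 11.22 and 11.31]{Isa76} if the Sylow subgroups of $A/H$ are cyclic. For $c$ homogeneous of degree $r\in E$ we now have $\lambda_{\wh\chi\eta}(c)=\eta(r)^*\lambda'(c)=\lambda(c)$.
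\end{proof}

\section{Linear characters as automorphisms}\label{sec:linear}

In this section we fix a frame $\F=(A,H,N,Z,\zeta,B)$ and a subgroup $M\unlhd A$ such that $N\leq M\leq H$ and $D:=H/M$ is abelian. Let $\Lambda_0$ be the group of those characters in $\irr(D/\Phi(D))$ that stabilise $B$ under multiplication. It acts on $X=X(\F)$ by $\beta\cdot(\sigma,\psi):=(\sigma,\beta_{H_\sigma}\psi)$. Define
\[
X^\circ:=\left\{(\sigma,\psi)\in X^A \;\middle|\; H=MH_\sigma\text{ and }\psi_{M_\sigma}\text{ is irreducible}\right\}.
\]

\begin{lem}\label{lem:mobius}
Let $\mathfrak m$ be the M\"obius function of the lattice of $A$-invariant subgroups of $\Lambda_0$. For every subset $V\subseteq X^A$ we have
\[
[V\cap X^\circ]=\sum_\Lambda \mathfrak m(1,\Lambda)\,[V\cap X^\Lambda],
\]
where $\Lambda$ runs over this lattice.
\end{lem}

\begin{proof}
Let $x=(\sigma,\psi)\in X^A$. By Frobenius reciprocity, the group of all $\beta\in\irr(D)$ with $\beta_{H_\sigma}\psi=\psi$ has order
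\[
|H:MH_\sigma|\cdot\langle\psi_{M_\sigma},\psi_{M_\sigma}\rangle.
\]
So it is trivial if and only if $x\in X^\circ$. This group stabilises $B$, and if it is non-trivial then it meets the socle $\irr(D/\Phi(D))$ of $\irr(D)$ non-trivially. Hence $x\in X^\circ$ if and only if its stabiliser in $\Lambda_0$ is trivial. This stabiliser is $A$-invariant because $x\in X^A$, and M\"obius inversion gives the formula.
\end{proof}

\begin{prop}\label{prop:realise}
Let $\Lambda$ be an $A$-invariant subgroup of $\Lambda_0$. There are a frame $\F'$, with first entry $A'$, and a bijection $X\to X(\F')$, $x\mapsto x'$, with the following properties.
\begin{enumerate}
\item The bijection preserves lengths of chains, shifts defects by a constant, and maps $X^A\cap X^\Lambda$ onto $X(\F')^{A'}$.
\item The group $E(\F')$ is a quotient of $\Lambda\rtimes(A/H)$.
\item If $x,y\in X^A\cap X^\Lambda$ and $x'\equiv_{A'}y'$, then $x$ is extendible if and only if $y$ is.
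\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be the group of $|D|$-th roots of unity, $S_p$ its Sylow $p$-subgroup, and $\iota$ its tautological character. Put $H':=H\times S$. The group $A$ acts on $H'$ through the first factor, and each $\beta\in\Lambda$ defines an automorphism
\[
(h,s)\mapsto(h,s\beta(h))
\]
of $H'$ that centralises $M\times S$. Let $T\leq\mathrm{Aut}(H')$ be generated by all these automorphisms. Put $A':=H'\rtimes T$ and
\[
\F':=\left(A',\;H',\;N\times S_p,\;Z\times S_p,\;\zeta\times\iota_{S_p},\;B\otimes\bl(\iota)\right).
\]
This is a frame, and $(\sigma,\psi)\mapsto(\sigma\times S_p,\psi\times\iota)$ induces a bijection $X\to X(\F')$. Composition with the automorphism defined by $\beta$ sends $\psi\times\iota$ to $\beta_{H_\sigma}\psi\times\iota$. This proves (i). The group $T$ is a quotient of $\Lambda\rtimes A$ in which $H$ acts by inner automorphisms, and this gives (ii).

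For (iii), restrict the block isomorphism to $H'\rtimes T_0$, where $T_0$ is the image of $A$ in $T$. By Proposition \ref{prop:facts}(iv), we may then replace this group by $A\times S$. By Proposition \ref{prop:facts}(i), one of the two characters extends to its stabiliser in $A\times S$ if and only if the other does. Finally, $\psi\times\iota$ extends to $A_\sigma\times S$ if and only if $\psi$ extends to $A_\sigma$.
\end{proof}

\section{The main theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:B}}

We say that a group has \emph{type} I or \emph{type} II if it satisfies the corresponding condition in Theorem \ref{thm:B}. Each type passes to subgroups and quotients. By Lemma \ref{lem:balanced}, Theorem \ref{thm:B} is therefore a consequence of the following result.

\begin{theo}\label{thm:frames}
Assume that Conjecture \ref{conj:IP} holds at $p$ for all finite groups. If $\F$ is a frame and $E(\F)$ has type {\rm I} or {\rm II}, then $\F$ is balanced.
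\end{theo}

\begin{proof}
We prove the theorem first for all frames of type I, and then for those of type II. The two arguments differ only in Step 3. In each case we use induction on $|G|$. Write $\F=(A,G,N,Z,\zeta,B)$, let $Y$ be a class of $\equiv_A$, and fix $x=(\sigma,\vartheta)\in Y$. We have to show that $[Y]=0$. As observed in Section \ref{sec:cancel}, we may assume that $\bO_p(N)=Z$.

\medskip
\emph{Step 1. We may assume that $C:=\bC_A(G)$ is central in $A$ and that $x$ is extendible.}

All members of $Y$ lie over the same $A$-invariant character of $\bZ(G)$. Let $W$ be its kernel and suppose that $W\neq1$. The group $N\cap W$ is central in $N$, and its Sylow $p$-subgroup lies in $Z$. Hence $\Ch(N,Z)$ is identified with $\Ch(NW/W,ZW/W)$. Together with the unique block of $G/W$ dominated by $B$, the images modulo $W$ form a frame. Its pairs are the pairs of $\F$ that have $W$ in their kernel (see \cite[Proposition 2.4]{NS14}), with defects shifted by a constant. By Proposition \ref{prop:facts}(iii), the set $Y$ is a union of classes of $\equiv_{A/W}$. So $[Y]=0$ by induction.

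Thus we may assume that $W=1$. Take a projective representation associated with $(A_\sigma,G_\sigma,\vartheta)$ whose factor set has finite order, and regard this factor set as one of $A/G$. It defines a finite central extension $\wh A$ of $A$ that contains $G$ as a normal subgroup, and $\vartheta$ extends to $\wh A_\sigma$ (see \cite[Theorem 4.1]{Spa17}). In this extension $\bC_{\wh A}(G)$ acts by a linear character, which is invariant under $\wh A=G\wh A_\sigma$. Its kernel $K$ is normal in $\wh A$, and $K\cap G=W=1$. The centraliser of $G$ in $\wh A/K$ is therefore the central subgroup $\bC_{\wh A}(G)/K$. The groups $A$ and $\wh A/K$ induce the same automorphisms of $G$. By Proposition \ref{prop:facts}(iv), replacing $A$ by $\wh A/K$ changes neither $Y$ nor $E(\F)$.

\medskip
\emph{Step 2. An auxiliary frame.}

Fix an extension $\wh\vartheta$ of $\vartheta$ to $A_\sigma$, and let $\nu\in\irr(C)$ lie below it. Put $M:=GC$. Let $D$ be the normal subgroup of $E(\F)=A/M$ given by condition (I) or (II), and let $H$ be its preimage in $A$. The block $B_1:=\bl(\wh\vartheta_{H_\sigma})^H$ is $A$-invariant and covers $B$. If $C_p$ is the Sylow $p$-subgroup of $C$, then $N\cap C_p=Z$. Hence
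\[
\F_1:=(A,H,NC_p,C_p,\nu_{C_p},B_1)
\]
is a frame, and we may identify its chains with those of $\F$. All characters that occur in $X_1:=X(\F_1)$ lie over $\nu$, since the block $B_1$ determines the $p'$-part of $\nu$. We apply Section \ref{sec:linear} to $\F_1$ and $M$. Let $V$ be the set of extendible elements of $X_1^A$, and put $Y_1:=V\cap X_1^\circ$.

\medskip
\emph{Step 3. We have $[Y_1]=0$.}

By Lemma \ref{lem:mobius}, it suffices to show that $[V\cap X_1^\Lambda]=0$ for each $A$-invariant subgroup $\Lambda$ of $\Lambda_0$. Let $\F'$ be the frame given by Proposition \ref{prop:realise}.

In type I, the Sylow subgroups of $A/H$ are cyclic. So $V=X_1^A$ by \cite[Corollaries 11.22 and 11.31]{Isa76}. Up to a power of $t$, the polynomial $[V\cap X_1^\Lambda]$ is then $I(\F')$, which vanishes by Theorem \ref{thm:cancel}.

In type II, the group $F:=A/H$ is abelian and $F/\bC_F(\Lambda)$ is cyclic. Thus $\Lambda\times\bC_F(\Lambda)$ is an abelian normal subgroup of $\Lambda\rtimes F$ with cyclic quotient. It follows that $E(\F')$ has type I, and so $\F'$ is balanced. By Proposition \ref{prop:realise}(iii), the image of $V\cap X_1^\Lambda$ is a union of classes of $\equiv_{A'}$. Again $[V\cap X_1^\Lambda]=0$.

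\medskip
\emph{Step 4. Restriction maps $Y_1$ onto $Y$, and all fibres have the same size.}

Let $(\rho,\psi)\in Y_1$. Then $H=GH_\rho$ and $A=GA_\rho$, so the $H$-orbit of this pair is a single $G$-orbit. As $C$ is central, the restriction $\chi:=\psi_{G_\rho}$ is irreducible. The block $\bl(\chi)^G$ is covered by $B_1$ and so equals $B$. Hence $y:=(\rho,\chi)\in X^A$. Choose an extension $\wh\chi$ of $\psi$ to $A_\rho$. By Proposition \ref{prop:twist}, we have $\lambda_{\wh\vartheta}=\lambda_{\wh\chi\eta}$ for some linear character $\eta$ of $A/H$. Since $\wh\chi\eta$ lies over $\nu$, Lemma \ref{lem:criterion} gives $y\in Y$.

Conversely, let $y=(\rho,\chi)\in Y$ and choose $\wh\chi$ as in Lemma \ref{lem:criterion}. Then $\bl(\wh\chi_{H_\rho})^H=B_1$. By Gallagher's theorem, the extensions of $\chi$ to $A_\rho$ that lie over $\nu$ are the characters $\wh\chi\eta$, where $\eta$ is a linear character of $A/M$. Two of them have the same restriction to $H_\rho$ if and only if the corresponding characters $\eta$ agree on $H$. The fibre over $y$ is therefore in bijection with the set of those restrictions $\eta_H$ that stabilise $B_1$. The size $m$ of this set is positive and independent of $y$.

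\medskip
Finally, write $|H:G|_p=p^a$. In Step 4 we have $d(\psi)=d(\chi)+a$. Hence $m\,t^a\,[Y]=[Y_1]=0$, and so $[Y]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{lem}\label{lem:out}
If $S$ is a non-abelian simple group that is not critical, then $\Out(S)$ has type {\rm I} or {\rm II}.
\end{lem}

\begin{proof}
If $S$ is alternating, sporadic, or the Tits group, then $\Out(S)$ is abelian. Otherwise $S$ is of Lie type and we use \cite[Theorem 2.5.12]{GLS98}. We have $\Out(S)=O\rtimes F$, where $O$ is the abelian group of outer diagonal automorphisms and $F$ is generated by the field and graph automorphisms. If $F$ is cyclic, then $\Out(S)$ has type I. If not, then $S$ is untwisted of type $A_{n-1}$, $D_n$ or $E_6$. In this case $F=F_0\times\Gamma$, where $F_0$ is the cyclic group of field automorphisms. The group $\Gamma$ has order $2$, except that it is the symmetric group of degree $3$ in type $D_4$.

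In type $D_n$ with $n$ even, $F_0$ centralises $O$. Then $O\times F_0$ is an abelian normal subgroup with quotient $\Gamma$, and $\Out(S)$ has type I.

In the other cases $O$ is cyclic and $F$ is abelian. If $|O|$ has at most one odd prime divisor, then $\mathrm{Aut}(O/\Phi(O))$ is cyclic and $\Out(S)$ has type II. This covers $E_6$, and $D_n$ with $n$ odd. It remains to consider $S=\mathrm{PSL}_n(q)$, where $|O|=\gcd(n,q-1)$. Since $F$ is not cyclic, $|F_0|$ is even and $q$ is a square. As $S$ is not critical, $|O|$ has at most one odd prime divisor, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $G$ be a covering group of a non-abelian simple group $S$ that is not critical, and let $G\unlhd A$. Since $G$ is perfect, $A/G\bC_A(G)$ embeds in $\Out(S)$. By Lemma \ref{lem:out} and Theorem \ref{thm:B}, the Character Triple Conjecture holds at $p$ for $G\unlhd A$. This is the first assertion.

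By \cite[Theorem A]{Ros24}, the Character Triple Conjecture holds at $p$ for a finite group if it holds at $p$ for every covering group of every non-abelian simple group involved in it. The second assertion follows.
\end{proof}

\end{document}
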